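\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\sd}{\operatorname{sd}}
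\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\rp}[1]{\langle #1 \rangle}

\begin{document}
\title{Period and index over fields of Kato dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
For every prime $p$, we construct a field of characteristic $p$ which has dimension two
in the sense of Kato and carries division algebras of period $p^m$ and index $p^{2m}$
for all $m \ge 1$. More generally, we determine all possible indices of the tensor powers
of a $p$-algebra over fields of a given finite $p$-rank, and show that the vanishing of
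cohomology above degree two imposes no further restriction on them. These results follow
from an index reduction formula for Weil restrictions of homogeneous spaces along purely
inseparable extensions.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The period of a Brauer class equals its index over many fields of dimension two. This is
classical for local and global fields. For function fields of surfaces over algebraically
closed fields, it is a theorem of de Jong \cite{dJ}, which was extended to periods
divisible by the characteristic by de Jong--Starr \cite{dJS} and Lieblich \cite{Lieblich}.
Merkurjev \cite{Merk-91} showed that, away from the characteristic, the equality does not
follow from the cohomological dimension. His counterexamples are unions of towers of
function fields, along which indices are controlled by index reduction formulas.

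For a field $K$ of characteristic $p > 0$, the appropriate dimension at $p$ is the one of
Kato \cite{Kato-82} (see also \cite{KK}). It is at most two if $[K:K^p] \le p^2$ and the
Kato--Milne group $H^3_p(L)$ vanishes for all finite extensions $L/K$. These are also the
conditions under which Serre \cite[\S~5.5]{Serre} formulated his Conjecture~II for
imperfect fields. The first condition already forces the index of a $p$-algebra to divide
the square of its period. To our knowledge, it was not known for any odd $p$ whether the
two conditions together force the index to equal the period. The standard examples coming
from valuation theory violate the second condition. Towers of function fields of smooth
varieties violate the first, since every step raises the $p$-rank
(cf. \cite[\S~2]{CM-18}).

We answer this question in the negative for all $p$, and solve the corresponding problem
for every finite $p$-rank. The precise statements are as follows.

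\subsection{Fields of dimension two}\label{sec:Dim-2}
We fix a prime $p$. We write $\cd(K)$ for the dimension of $K$ in the sense of Kato and
$\sd(K)$ for its separable variant. Both are recalled in \S~\ref{sec:KM}.

\begin{thm}\label{thm:Main-1}
There exists a field $K$ of characteristic $p$ with the following properties.
\begin{enumerate}
\item
$[K:K^p] = p^2$, one has $H^3_p(L) = 0$ for every finite extension $L/K$, and the absolute
Galois group of $K$ is a pro-$p$ group. In particular, $\cd(K) = 2$.
\item
For every $m \ge 1$, there is a central division $K$-algebra of period $p^m$ and index
$p^{2m}$.
\end{enumerate}
\end{thm}

The closest earlier work is that of Mammone, Tignol and Wadsworth \cite{MTW}. They adapted
Merkurjev's towers to characteristic two, where function fields of quadrics can be used to
control the $2$-rank as well. We claim no novelty for algebras of period $2$.

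\begin{remk}\label{remk:Scope}
Our fields are not finitely generated, and we do not claim that they are $C_2$. Thus
Theorem~\ref{thm:Main-1} does not decide Artin's question \cite{Artin} whether period and
index agree over all $C_2$-fields.
\end{remk}

\subsection{Index sequences over fields of given $p$-rank}\label{sec:Seq}
Let $\alpha$ be a Brauer class of period $p^m$ with $m \ge 1$. Its \emph{index sequence}
is $(n_0, \ldots, n_m)$, where $\ind(p^i\alpha) = p^{n_i}$. Over a field of characteristic
$p$ and $p$-rank $r$, two results of Albert (see \S~\ref{sec:Index}) give
\begin{equation}\label{eqn:Albert}
n_m = 0 \quad \text{and} \quad 1 \le n_i - n_{i+1} \le r \ \ \text{for} \ 0 \le i < m.
\end{equation}
For $r = 1$, this says that period equals index. For $r \ge 2$, we show that there is no
other constraint, even if the cohomology of the field vanishes above degree two.

\begin{thm}\label{thm:Main-2}
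Let $r \ge 2$. There exists a field $K$ of characteristic $p$ and $p$-rank $r$, with
pro-$p$ absolute Galois group, $\cd(K) = r$ and $\sd(K) = 2$, such that every sequence
satisfying \eqref{eqn:Albert} is the index sequence of a class in $\Br(K)$.
\end{thm}

Without conditions on the $p$-rank and the dimension, the realization of prescribed index
sequences by generic index reduction is known from the work of Schofield--Van den Bergh
\cite{SvdB} and Karpenko \cite{Karpenko}. Theorem~\ref{thm:Main-2} also yields
indecomposable algebras whose index exceeds their period over fields of the least possible
$p$-rank.

\begin{cor}\label{cor:Indec}
There is a field of characteristic $p$, of $p$-rank two and of dimension two, which
carries an indecomposable division algebra of period $p^2$ and index $p^3$.
\end{cor}

\subsection{Index preserving extensions}\label{sec:Embed}
An extension $F/K$ of fields of characteristic $p$ is \emph{relatively perfect} if it is
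separable and $F = KF^p$. Equivalently, a $p$-basis of $K$ is a $p$-basis of $F$. Our
replacement for Merkurjev's construction is the following.

\begin{thm}\label{thm:Main-3}
Every field $K$ of characteristic $p$ and finite $p$-rank $r \ge 2$ has a relatively
perfect extension $K'$ with the following properties.
\begin{enumerate}
\item
The absolute Galois group of $K'$ is pro-$p$, $\cd(K') = r$ and $\sd(K') \le 2$.
\item
If $L/K$ is a finite separable extension of $p$-power degree (for instance, $L = K$), then
$L' = L \otimes_K K'$ is a field and $\ind(\alpha_{L'}) = \ind(\alpha)$ for all
$\alpha \in \Br(L)\{p\}$.
\end{enumerate}
\end{thm}

This has a consequence in mixed characteristic. Bhaskhar and Haase \cite{BH} conjectured
that a complete discretely valued field whose residue field has $p$-rank $r$ has Brauer
$p$-dimension $r$ or $r+1$, and they gave examples of classes of period $p$ and index
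$p^{r+1}$. We show that such classes exist even when the cohomological dimension is as
small as the $p$-rank of the residue field allows.

\begin{cor}\label{cor:Mixed}
For every $r \ge 2$, there is a complete discretely valued field $\sK$ of characteristic
zero, with residue field of characteristic $p$ and $p$-rank $r$, such that
$\cd_p(\sK) = r+1$ and $\Br(\sK)$ contains a class of period $p$ and index $p^{r+1}$.
\end{cor}

\subsection{Index reduction for inseparable Weil restrictions}\label{sec:IR-intro}
For a finite-dimensional associative $K$-algebra $B$, we let $\GL_1(B)$ be its group
scheme of units. It is open in the affine space underlying $B$.

\begin{defn}\label{defn:Adm}
A nonempty smooth quasi-projective $K$-scheme $X$ is \emph{admissible} if it carries an
action of a group $H = \GL_1(B)$ for which the map $H \times X \to X \times X$,
$(h,x) \mapsto (hx,x)$, is smooth and surjective.
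\end{defn}

Thus $X$ is a homogeneous space of $H$ with smooth stabilizers, possibly without rational
points. It is geometrically integral. Generalized Severi--Brauer varieties are admissible,
and admissibility is stable under products and field extensions.

\begin{thm}\label{thm:Main-4}
Let $L/K$ be a finite extension of fields of characteristic $p$ with $L^p \subset K$. Let
$X$ be an admissible $L$-scheme and let $Y = R_{L/K}(X)$. Let $X^{(p)}$ be the base change
of $X$ along the $p$-th power map $L \to K$. Then for every $\alpha \in \Br(K)$, one has
\[
\ind(\alpha_{K(Y)}) =
\gcd\bigl(\ind(\alpha_{K(X^{(p)})}), \ [L:K] \cdot \ind(\alpha_{L(X)})\bigr).
\]
\end{thm}

For Weil restrictions of Severi--Brauer varieties along separable extensions, an index
reduction formula was proven by Saltman \cite{Saltman}. Merkurjev, Panin and Wadsworth
\cite{MPW} treated twisted flag varieties in general. These results do not apply to $Y$,
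which is not proper if $L \neq K$ and $\dim(X) > 0$.

\subsection{An outline of the proofs}\label{sec:Outline}
We collect the background material in \S~\ref{sec:Prelim} and prove
Theorem~\ref{thm:Main-4} in \S~\ref{sec:IR}. The index over $K(Y)$ is computed by simple
equivariant twisted sheaves. We show that such a sheaf either descends to $X^{(p)}$ or
admits multiplication by $L$, according as the character of an associated representation
has zero or nonzero differential. In \S~\ref{sec:RP}, we iterate the formula along Kato's
relative perfection. This lets us add a rational point to an admissible scheme without
changing the $p$-rank, and compute the effect on indices exactly. We apply it in
\S~\ref{sec:Kill} to an admissible scheme which splits a given symbol in $H^3_p$, and
deduce Theorem~\ref{thm:Main-3}. The remaining results are proven in \S~\ref{sec:PI}.

\subsection{Notations}\label{sec:Notn}
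Fields have characteristic $p$ unless we say otherwise. The $p$-rank of $K$ is the integer
$r$ with $[K:K^p] = p^r$. It does not change under finite extensions. We fix separable and
algebraic closures $K_s \subset \ov{K}$ and let $G_K$ be the absolute Galois group. We
write $\Br(K)$ additively, and $\Br(K)\{p\}$ is its $p$-primary part. For
$\chi \in H^1(K, \Q/\Z)$ and $c \in K^\times$, we let $K(\chi)$ be the cyclic extension
defined by $\chi$ and $(\chi, c) \in \Br(K)$ the class of the cyclic algebra. We let $v_p$
be the $p$-adic valuation on $\Z$.

\section{Recollections on dimension, index and Weil restriction}\label{sec:Prelim}
This section contains the known facts on which our proofs rely, together with two
elementary lemmas.

\subsection{Kato--Milne cohomology and dimension}\label{sec:KM}
The group $H^{n+1}_p(K)$ is the cokernel of the additive map
$\wp \colon \Omega^n_K \to \Omega^n_K/d\Omega^{n-1}_K$ given by
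\[
\wp(a \dlog b_1 \wedge \cdots \wedge \dlog b_n) =
(a^p - a) \dlog b_1 \wedge \cdots \wedge \dlog b_n.
\]
It commutes with filtered unions of fields. If $\nu(n)$ is the kernel of $\wp$ over $K_s$,
then $H^{n+1}_p(L) = H^1(L, \nu(n))$ for finite separable $L/K$. One has
$H^2_p(K) = \Br(K)[p]$, where $a \dlog b$ corresponds to a cyclic algebra of degree $p$
(see \cite{Kato-82} and \cite[\S~9.2]{GS}). The wedge product with $\dlog c$ defines a map
$H^{n}_p(K) \to H^{n+1}_p(K)$, which we write as $\gamma \mapsto \gamma \cdot c$. The
elements $\gamma \cdot c$ generate $H^{n+1}_p(K)$. For a finite {\'e}tale $K$-algebra $M$
and $z \in M^\times$, the trace of $\gamma_M \cdot z$ is $\gamma \cdot N_{M/K}(z)$.

Following \cite{Kato-82}, we let $\cd_p(K)$ be the least $\delta$ such that
$[K:K^p] \le p^\delta$ and $H^{\delta+1}_p(L) = 0$ for all finite $L/K$. Following Gille
\cite{Gille}, we let $\sd_p(K)$ be the least $\delta$ such that $H^{\delta+1}_p(L) = 0$
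for all finite separable $L/K$. For a prime $\ell$ different from the characteristic, both
$\cd_\ell(K)$ and $\sd_\ell(K)$ mean $\cd_\ell(G_K)$. The numbers $\cd(K)$ and $\sd(K)$
are the suprema over all primes (see \cite[\S~2.1]{ILA}).

\begin{lem}\label{lem:Dim}
Suppose that $K$ has finite $p$-rank $r \ge 2$, that $G_K$ is pro-$p$, and that
$H^3_p(K) = 0$. Then $\sd(K) \le 2$ and $\cd(K) = r$.
\end{lem}
\begin{proof}
The primes $\ell \neq p$ do not contribute. Let $L/K$ be finite and separable. By
Shapiro's lemma, $H^3_p(L) = H^1(K, \nu(2) \otimes_{\F_p} \F_p[G_K/G_L])$. As $G_K$ is
pro-$p$, the coefficient module has a finite filtration with all quotients isomorphic to
$\nu(2)$. Hence $H^3_p(L) = 0$, and therefore $H^n_p(L) = 0$ for all $n \ge 3$.

It remains to show that $H^{r+1}_p(L) = 0$ for an arbitrary finite extension $L/K$. Let
$L_0$ be the separable closure of $K$ in $L$. For $e \gg 0$, the field $L_0^{1/p^e}$ is a
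finite purely inseparable extension of $L$, and it is abstractly isomorphic to $L_0$. So
it suffices to construct a surjection $H^{r+1}_p(F') \to H^{r+1}_p(F)$ whenever $F$ has
$p$-rank $r$ and $F' = F(s)$ with $s^p \in F \setminus F^p$.

We choose a $p$-basis $x_1, \ldots, x_r$ of $F$ with $x_r = s^p$. Using the basis
$\dlog x_1 \wedge \cdots \wedge \dlog x_r$ of $\Omega^r_F$, we identify $H^{r+1}_p(F)$
with the quotient of $F$ by
\[
I_F = \{a^p - a \mid a \in F\} + \sum_{\theta \neq 0} F^p x^\theta,
\]
where $\theta$ runs through $\{0, \ldots, p-1\}^r$. We describe $H^{r+1}_p(F')$ in the
same way with the $p$-basis $x_1, \ldots, x_{r-1}, s$. Let $\tau \colon F' \to F$ be the
surjection sending $y = \sum_{i=0}^{p-1} a_i s^i$ to $a_0$. Then
$\tau(y^p - y) = a_0^p - a_0 + \sum_{i \ge 1} a_i^p x_r^i$ lies in $I_F$. Let $x^\theta$
be a monomial in $x_1, \ldots, x_{r-1}$ with exponents less than $p$. Then
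$\tau(y^p x^\theta s^j) = 0$ for $0 < j < p$, and
$\tau(y^p x^\theta) = \sum_i a_i^p x_r^i x^\theta \in I_F$ for $\theta \neq 0$. Thus
$\tau(I_{F'}) \subset I_F$, and $\tau$ induces the required surjection.
\end{proof}

\subsection{Some formulas for the index}\label{sec:Index}
We shall use without comment that the index is unchanged by purely transcendental
extensions, and that $\ind(\alpha)$ divides $[L:K] \ind(\alpha_L)$ for finite $L/K$. The
index is also unchanged over the function field of a smooth integral scheme with a
rational point, because this field embeds in an iterated Laurent series field. The index
over a filtered union of fields is attained at some stage.

By a result of Albert \cite{Albert}, if $p$ divides $\ind(\alpha)$, then $\ind(p\alpha)$
divides $\ind(\alpha)/p$. The Frobenius of $K$ acts on $\Br(K)$ as multiplication by $p$.
In other words, the $p$-th power isomorphism $K^{1/p} \to K$ carries $\alpha_{K^{1/p}}$ to
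$p\alpha$. If $K$ has $p$-rank $r$, it follows that
\begin{equation}\label{eqn:Frob}
\ind(\alpha) \ \text{ divides } \ p^{ri} \ind(p^i\alpha) \quad \text{for all } i \ge 0.
\end{equation}
These two facts give \eqref{eqn:Albert}.

Let $\sK$ be a complete discretely valued field of any characteristic, with uniformizer
$u$ and residue field $F$. Let $\beta \in \Br(F)$ and $\chi \in H^1(F, \Q/\Z)$, and denote
their unramified lifts by the same letters. The Nakayama--Witt formula
\cite[Thm.~5.15]{JW} says that
\begin{equation}\label{eqn:NW}
\ind(\beta + (\chi, u)) = \ord(\chi) \cdot \ind(\beta_{F(\chi)}).
\end{equation}
The same formula holds over the rational function field $F(u)$. Indeed, the left side
clearly divides the right side, and the converse follows by passing to $F((u))$.

Let $A$ be a central simple $K$-algebra and let $d$ divide $\deg(A)$. The generalized
Severi--Brauer variety $\SB(d,A)$ has an $F$-point if and only if $\ind(A_F)$ divides $d$.
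The formula of Schofield--Van den Bergh \cite{SvdB} (for $d = 1$) and Blanchet
\cite{Blanchet}, in the form given in \cite{MPW}, says that
\begin{equation}\label{eqn:SB}
\ind(\alpha_{K(\SB(d,A))}) =
\gcd_{j \in \Z} \Bigl(\frac{d}{\gcd(j,d)} \, \ind(\alpha + j[A])\Bigr).
\end{equation}

\subsection{Weil restriction}\label{sec:WR}
Let $L/K$ be a finite extension with $L^p \subset K$. Let $X$ be a smooth quasi-projective
$L$-scheme. Then $Y = R_{L/K}(X)$ is the smooth quasi-projective $K$-scheme with
$Y(C) = X(C \otimes_K L)$ for every commutative $K$-algebra $C$. Weil restriction
preserves fiber products and smooth morphisms (see \cite[\S~A.5]{CGP}).

If $C$ is an $L$-algebra, the multiplication $C \otimes_K L \to C$ defines a morphism
$q \colon Y_L \to X$. For any $K$-algebra $C$, the ring homomorphism
$C \otimes_K L \to C$, $c \otimes l \mapsto c^p l^p$, defines a morphism
$\pi \colon Y \to X^{(p)}$ of $K$-schemes. Both morphisms are functorial in $X$ and
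compatible with products and with separable algebraic extensions of $K$. In particular,
they are homomorphisms if $X$ is a group scheme, and they respect group actions.

\begin{lem}\label{lem:WR}
We have the following.
\begin{enumerate}
\item
The map $q$ is a finite composite of torsors under vector bundles. If $X$ is a group
scheme, then $\Ker(q)$ is unipotent.
\item
The map $\pi_L$ is the composite of $q$ with the relative Frobenius of $X$ over $L$. In
particular, $\pi$ is faithfully flat and its differential is zero.
\item
If $X$ is admissible for $H$, then $Y$ is admissible for $R_{L/K}(H)$, and $L(Y)$ is
purely transcendental over $L(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
The kernel $\mathfrak m$ of the multiplication $L \otimes_K L \to L$ is nilpotent. The
functors $C \mapsto X(C \otimes_L (L \otimes_K L)/\mathfrak m^i)$ on $L$-algebras give $X$
for $i = 1$ and $Y_L$ for $i \gg 0$. Since $X$ is smooth, the $(i+1)$-st functor is a
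torsor over the $i$-th under the pull-back of
$T_X \otimes_L \mathfrak m^i/\mathfrak m^{i+1}$. If $X$ is a group scheme, the successive
kernels are vector groups. This proves (1). Part (2) follows from the identity
$c^pl^p = (cl)^p$ and the smoothness of $X$.

For (3), note that $R_{L/K}(\GL_1(B))$ is the unit group of $B$ viewed as a $K$-algebra. A
smooth surjection of $L$-schemes is surjective on points with values in the Artin local
ring $\ov{K} \otimes_K L$. Hence $R_{L/K}$ preserves smooth surjections, and $Y$ is
admissible. The last assertion follows from (1).
\end{proof}

\section{Index reduction for inseparable Weil restrictions}\label{sec:IR}
Our aim in this section is to prove Theorem~\ref{thm:Main-4}. We fix
$\alpha \in \Br(K)$ and a central simple $K$-algebra $D$ representing it.

\subsection{Equivariant twisted sheaves}\label{sec:Equiv}
Let $T$ be a $K$-scheme which is admissible for $H = \GL_1(B)$. We let $\sC(T)$ be the
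abelian category of $H$-equivariant coherent sheaves on $T$ with a $K$-linear action of
$D$ by equivariant endomorphisms. By homogeneity, its objects are locally free, so they
have finite length. We set $\rho(\sE) = \rk(\sE)/\deg(D)$. The next lemma is the numerical
part of a standard argument in equivariant $K$-theory (cf. \cite{Merk-97} and \cite{MPW}).

\begin{lem}\label{lem:Rank}
The index of $\alpha_{K(T)}$ is the greatest common divisor of the integers $\rho(\sE)$,
where $\sE$ runs through the simple objects of $\sC(T)$.
\end{lem}
\begin{proof}
We let $n = \ind(\alpha_{K(T)})$. The generic fiber of $\sE$ is a $D_{K(T)}$-module, so
$n$ divides $\rho(\sE)$. As $\rho$ is additive, it is enough to write $n$ as an integral
combination of values of $\rho$ on arbitrary objects of $\sC(T)$.

We choose a coherent $\sO_T \otimes_K D$-module $\sF$ whose generic fiber is simple. Its
rank is $n \deg(D)$. We let $\A$ be the affine space underlying $B$ and let $H$ act
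diagonally on $\A \times T$, by left multiplication on the first factor. The map
$a \colon H \times T \to T$, $(h,t) \mapsto h^{-1}t$, is flat and $H$-invariant. Hence
$a^*\sF$ is an equivariant $D$-module on the open subscheme $H \times T$ of
$\A \times T$. Its direct image on $\A \times T$ is the union of its coherent equivariant
subsheaves \cite[Prop.~15.4]{LMB}. The $D$-span of a sufficiently large one is a coherent
equivariant $D$-module $\sG$ extending $a^*\sF$.

The coordinates of $\A$ define an equivariant Koszul complex
$\sG \otimes_K \bigwedge^\bullet B^\vee$. Its homology sheaves $\sE_i$ are annihilated by
the ideal of $\{0\} \times T$, so they are objects of $\sC(T)$. Let $\sO$ be the local
ring of $\A \times T$ at the generic point $\eta$ of $\{0\} \times T$. The generic fiber
of $\sE_i$ is ${\rm Tor}^{\sO}_i(\sG_\eta, K(T))$. Since $\sO$ is regular, $\sG_\eta$ has
a finite free resolution, and this gives $\sum_i (-1)^i \rk(\sE_i) = \rk(\sG)$. We get
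$n = \sum_i (-1)^i \rho(\sE_i)$.
\end{proof}

\subsection{Values of regular functions}\label{sec:Values}
For the rest of this section, $L/K$ is a finite extension with $L^p \subset K$. We view
$L$ as a subfield of $\ov{K}$. The field $L_s = L \otimes_K K_s$ is a separable closure of
$L$.

\begin{lem}\label{lem:Values}
Let $S$ be a smooth affine $L_s$-scheme and let $f$ be a regular function on $S_{\ov{K}}$
with $df \neq 0$. Let $E$ be a field with $K_s \subset E \subset \ov{K}$ and
$f(S(L_s)) \subset E$. Then $L_s \subset E$.
\end{lem}
\begin{proof}
We begin with a remark. Let $U$ be a smooth affine scheme over a separably closed field
$F \subset \ov{K}$, and let $F \subset F' \subset \ov{K}$. A regular function on
$U_{\ov{K}}$ which takes values in $F'$ on $U(F)$ is defined over $F'$. To see this, expand
the function along a basis of $\ov{K}/F'$ containing $1$, and use that $U(F)$ is
schematically dense in $U_{F'}$.

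We let $M = EL_s$ and $\Sigma = R_{L_s/K_s}(S)$. The map
$q \colon \Sigma_{\ov{K}} \to S_{\ov{K}}$ identifies $\Sigma(K_s)$ with $S(L_s)$. By the
remark, $f$ is defined over $M$ and $f \circ q$ is defined over $E$. Hence $f \circ q$
takes values in $E$ on $\Sigma(E) = S(E \otimes_{K_s} L_s)$. On this set, $q$ is induced
by the multiplication $E \otimes_{K_s} L_s \to M$. The latter is surjective with nilpotent
kernel, so $q(\Sigma(E)) = S(M)$ by the smoothness of $S$. We deduce that
$f(S(M)) \subset E$.

On the other hand, $f \colon S_M \to \A^1_M$ is smooth on the nonempty open set where
$df \neq 0$. Since $M$ is separably closed, $f(S(M))$ contains all but finitely many
elements of $M$. A proper subfield of an infinite field has infinite complement. Therefore
$E = M$.
\end{proof}

\subsection{The dichotomy for simple sheaves}\label{sec:Dich}
We now let $X$ be an $L$-scheme which is admissible for $H$. Then $Y = R_{L/K}(X)$ is
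admissible for $R_{L/K}(H)$ and $X^{(p)}$ is admissible for $H^{(p)}$. The morphism $\pi$
induces a rank preserving functor $\pi^* \colon \sC(X^{(p)}) \to \sC(Y)$.

\begin{prop}\label{prop:Dich}
Let $\sE$ be a simple object of $\sC(Y)$. Then at least one of the following holds.
\begin{enumerate}
\item
$\sE \cong \pi^*\sE'$ for some $\sE' \in \sC(X^{(p)})$.
\item
There is a $K$-embedding of $L$ into the center of $\End(\sE)$.
\end{enumerate}
\end{prop}
\begin{proof}
We fix a point $y \in Y(K_s) = X(L_s)$ and let $S \subset H_{L_s}$ be its stabilizer as a
point of $X$. This is a smooth affine group. The stabilizer of $y$ as a point of $Y$ is
the smooth $K_s$-group $\Sigma = R_{L_s/K_s}(S)$, and the stabilizer of $\pi(y)$ is
$S^{(p)}$. The algebra $D_{K_s}$ is a matrix algebra. By taking fibers at $y$ and $\pi(y)$
and applying Morita equivalence, we identify $\sC(Y_{K_s})$ and $\sC(X^{(p)}_{K_s})$ with
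the categories of finite-dimensional representations of $\Sigma$ and $S^{(p)}$,
respectively. The functor $\pi^*$ becomes the restriction along the faithfully flat
homomorphism $\pi \colon \Sigma \to S^{(p)}$. In particular, it is fully faithful.

We let $V$ be the representation of $\Sigma$ corresponding to $\sE_{K_s}$. The socle of
$\sE_{K_s}$ is nonzero and Galois stable, so it descends to a nonzero subobject of $\sE$.
Hence $V$ is semisimple. We let $\Lambda \subset \End_{K_s}(V)$ be the $K_s$-span of the
image of $\Sigma(K_s)$. As $\Sigma(K_s)$ is schematically dense in $\Sigma$, the group
$\Sigma$ and the algebra $\Lambda$ have the same submodules and the same commutant in $V$.
The same is true after extending scalars to $\ov{K}$. Thus $V$ is a faithful semisimple
$\Lambda$-module and $\End_\Lambda(V) = \End(\sE) \otimes_K K_s$. We let $Z$ be the center
of the finite-dimensional division algebra $\End(\sE)$. It follows that $\Lambda$ is a
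semisimple algebra with center $Z \otimes_K K_s$.

We now choose a simple $\Sigma_{\ov{K}}$-submodule $W$ of $V \otimes_{K_s} \ov{K}$. The
algebra $\Lambda$ acts on $W$ through one of its simple factors, say $\Lambda_0$. The
center $E$ of $\Lambda_0$ is a field factor of $Z \otimes_K K_s$. In particular, $E$ is a
separable extension of $Z$ and a finite extension of $K_s$. By Schur's lemma, $E$ acts on
$W$ through a $K_s$-embedding $E \subset \ov{K}$. Since $E$ is separably closed, we have
$\Lambda_0 \cong M_n(E)$ for some $n$, and $W$ is the standard module of
$\Lambda_0 \otimes_E \ov{K}$. Therefore,
\begin{equation}\label{eqn:Trace}
\tr(\sigma \mid W) \in E \quad \text{for all } \sigma \in \Sigma(K_s) = S(L_s).
\end{equation}
By Lemma~\ref{lem:WR}, the kernel of $q \colon \Sigma_{\ov{K}} \to S_{\ov{K}}$ is a normal
unipotent subgroup. It acts trivially on $W$. So $W$ comes from a simple representation
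$\lambda \colon S_{\ov{K}} \to \GL(W)$. We let $f = \tr \circ \lambda$ and distinguish two
cases.

Suppose first that $df \neq 0$. Then $L \subset E$ by \eqref{eqn:Trace} and
Lemma~\ref{lem:Values}. The elements of $L$ are purely inseparable over $K \subset Z$,
while $E/Z$ is separable. Hence $L \subset Z$, and (2) holds.

Suppose next that $df = 0$. This means that $\tr(\lambda(s) \, d\lambda(\xi)) = 0$ for all
$s \in S(\ov{K})$ and $\xi \in \Lie(S_{\ov{K}})$. By Burnside's theorem, the elements
$\lambda(s)$ span $\End_{\ov{K}}(W)$, so $d\lambda = 0$. A homomorphism from a group scheme
of height one is determined by its differential \cite[II, \S~7, no.~4]{DG}. Hence
$\lambda$ is trivial on the Frobenius kernel of $S_{\ov{K}}$. By Lemma~\ref{lem:WR}(2), the
group $N = \Ker(\pi \colon \Sigma \to S^{(p)})$ acts trivially on $W$. As invariants
commute with field extensions, we get $V^N \neq 0$.

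Since $N$ is normal in $\Sigma$, the subspace $V^N$ defines a subobject $\sE_0$ of
$\sE_{K_s}$. The group $R_{L/K}(H)(K_s)$ acts transitively on $Y(K_s)$ because the orbit
map is smooth and surjective. So the fiber of $\sE_0$ at any $y' \in Y(K_s)$ consists of
the vectors fixed by the stabilizer of $y'$ in the normal $K$-subgroup
$\Ker(\pi \colon R_{L/K}(H) \to H^{(p)})$. This description shows that $\sE_0$ is Galois
stable. As $\sE$ is simple, we conclude that $V^N = V$. Thus $V$ is a representation of
$S^{(p)}$, that is, $\sE_{K_s} \cong \pi^*\sE''$ for some
$\sE'' \in \sC(X^{(p)}_{K_s})$. Since $\pi^*$ is fully faithful, the Galois descent datum
of $\sE_{K_s}$ induces one on $\sE''$. The descended object $\sE'$ satisfies (1).
\end{proof}

\begin{remk}\label{remk:BS}
For pseudo-reductive groups, the appearance of purely inseparable fields as endomorphism
rings of simple modules has been studied in detail by Bate and Stewart \cite{BS-1},
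\cite{BS-2}. Proposition~\ref{prop:Dich} is a twisted form of this phenomenon. Its proof
uses no highest weight theory and allows disconnected stabilizers, which we need in
\S~\ref{sec:Kill}.
\end{remk}

\subsection{Proof of Theorem~\ref{thm:Main-4}}\label{sec:Pf-4}
We write $a = \ind(\alpha_{K(X^{(p)})})$ and $b = [L:K] \ind(\alpha_{L(X)})$. The field
$L(Y) = L \otimes_K K(Y)$ has degree $[L:K]$ over $K(Y)$. By Lemma~\ref{lem:WR}, we have
$K(X^{(p)}) \subset K(Y)$ and $\ind(\alpha_{L(Y)}) = \ind(\alpha_{L(X)})$. Hence
$\ind(\alpha_{K(Y)})$ divides both $a$ and $b$.

Conversely, let $\sE$ be a simple object of $\sC(Y)$. In case (1) of
Proposition~\ref{prop:Dich}, $\rho(\sE) = \rho(\sE')$ is divisible by $a$. In case (2), the
generic fiber of $\sE$ is a $D_{L(Y)}$-module, so $\rho(\sE)$ is divisible by $b$.
Lemma~\ref{lem:Rank} now shows that $\gcd(a,b)$ divides $\ind(\alpha_{K(Y)})$. \qed

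\section{Function fields of relative perfections}\label{sec:RP}
In this section, $K$ has finite $p$-rank $r$. We attach to an admissible $K$-scheme a
relatively perfect extension over which it has a rational point, and we compute indices
over this extension. The tower below is the one by which Kato \cite[\S~1]{Kato-86}
constructs the relative perfection of a scheme.

We let $L = K^{1/p}$, so that the $p$-th power map $\phi \colon L \to K$ is an isomorphism.
For an admissible $K$-scheme $T$, we let $X$ be its base change along $\phi^{-1}$ and set
$\Phi(T) = R_{L/K}(X)$. Then $X^{(p)} = T$. By Lemma~\ref{lem:WR}, we get a tower of
admissible $K$-schemes and faithfully flat maps
\[
\cdots \xrightarrow{\pi} \Phi^2(T) \xrightarrow{\pi} \Phi(T) \xrightarrow{\pi} T.
\]
We define
\[
K\rp{T} = \bigcup_{n \ge 0} K(\Phi^n(T)).
\]
The functor $\Phi$ commutes with products. Hence there are natural inclusions
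$K\rp{T} \subset K\rp{T \times T'}$. If $F/K$ is finite and separable, then
$F^{1/p} = F \otimes_K L$, and therefore
\begin{equation}\label{eqn:BC}
F \otimes_K K\rp{T} = F\rp{T_F}.
\end{equation}

\begin{prop}\label{prop:RP}
The extension $K\rp{T}/K$ is regular and relatively perfect, and $T$ has a
$K\rp{T}$-point. For every $\alpha \in \Br(K)$, one has
\begin{equation}\label{eqn:RP}
\ind(\alpha_{K\rp{T}}) = \gcd_{i \ge 0} \Bigl(p^{ri} \ind((p^i\alpha)_{K(T)})\Bigr).
\end{equation}
\end{prop}
\begin{proof}
Each $\Phi^n(T)$ is geometrically integral, so $K\rp{T}/K$ is regular and in particular
separable. The differential of $\pi$ is zero, so $\Omega^1_{K\rp{T}/K} = 0$. This means
that $K\rp{T} = K \cdot K\rp{T}^p$. The inclusion $K(T) \subset K\rp{T}$ provides the
rational point.

The map $\phi$ extends to an isomorphism of fields $L(X) \to K(T)$. By
\S~\ref{sec:Index}, it carries $\alpha_{L(X)}$ to $(p\alpha)_{K(T)}$. So
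Theorem~\ref{thm:Main-4} reads
\[
\ind(\alpha_{K(\Phi(T))}) =
\gcd\bigl(\ind(\alpha_{K(T)}), \ p^r \ind((p\alpha)_{K(T)})\bigr).
\]
By induction on $n$, the index of $\alpha$ over $K(\Phi^n(T))$ is the greatest common
divisor of the terms with $i \le n$ in \eqref{eqn:RP}. We conclude by passing to the
union.
\end{proof}

We shall say that $T$ \emph{preserves indices} if $\ind(\alpha_{F(T)}) = \ind(\alpha)$ for
every field extension $F/K$ and every $\alpha \in \Br(F)$. This property is stable under
finite products. Combining \eqref{eqn:Frob}, \eqref{eqn:BC} and \eqref{eqn:RP}, we obtain
the following.

\begin{cor}\label{cor:Preserve}
Suppose that the admissible $K$-scheme $T$ preserves indices. Then for every finite
separable extension $F/K$, the index of every class in $\Br(F)$ is unchanged over the field
$F \otimes_K K\rp{T}$.
\end{cor}

\section{Killing the cohomology in degree three}\label{sec:Kill}
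We shall now prove Theorem~\ref{thm:Main-3}. For this, we need a splitting variety for a
symbol in $H^3_p$ which is admissible and preserves indices.

\subsection{An admissible splitting variety}\label{sec:Split}
Let $A$ be a central simple $K$-algebra of degree $p$ and let $c \in K^\times$. The usual
splitting variety of $[A] \cdot c$ is the hypersurface ${\rm Nrd}_A = c$. We replace it by
a homogeneous space of $H = \GL_1(A \times M_p(K))$.

We let $\Gamma = \Z/p$. We let $\wt{T}$ be the affine $K$-scheme of triples $(e,f,u)$ of
the following kind. The families $e = (e_i)_{i \in \Gamma}$ and $f = (f_i)_{i \in \Gamma}$
are decompositions of $1$ into orthogonal idempotents of reduced rank one, in $A$ and
$M_p(K)$, respectively. The element $u \in \GL_p$ satisfies
\[
u f_i u^{-1} = f_{i+1} \ \ (i \in \Gamma), \qquad u^p = c.
\]
The group $H$ acts on $\wt{T}$ by conjugation. The group $\Gamma$ acts freely by shifting
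the indices of $e$ and $f$ simultaneously, and the two actions commute. We set
$T(A,c) = \wt{T}/\Gamma$.

\begin{lem}\label{lem:Split}
The $K$-scheme $T = T(A,c)$ has the following properties.
\begin{enumerate}
\item
It is admissible.
\item
If $F/K$ is a field extension with $T(F) \neq \emptyset$, then $[A] \cdot c$ vanishes in
$H^3_p(F)$.
\item
It preserves indices.
\end{enumerate}
\end{lem}
\begin{proof}
To prove (1), we may assume that $A$ is split. Zariski locally on any base, $e$ is
conjugate to the standard diagonal family. If $w$ is a local generator of the image of
$f_0$, then $w, uw, \ldots, u^{p-1}w$ is a basis in which $f$ is the standard family and
$u$ is the companion matrix of $t^p - c$. It follows that
$\wt{T} \cong H/(\G_m^p \times \G_m)$. So $\wt{T}$ is admissible. Since $\wt{T} \to T$ is
an equivariant {\'e}tale surjection, $T$ is admissible too.

An $F$-point of $T$ is a $\Gamma$-Galois $F$-algebra $M$ together with a
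$\Gamma$-equivariant $M$-point of $\wt{T}$. By Galois descent, the family $e$ amounts to
an embedding of $M$ into $A_F$. The pair $(f,u)$ amounts to an isomorphism between
$M_p(F)$ and the cyclic algebra defined by $M$ and $c$. Hence $T(F) \neq \emptyset$ if and
only if
\begin{equation}\label{eqn:Points}
A_F \text{ contains a $\Gamma$-Galois $F$-algebra $M$ with } c \in N_{M/F}(M^\times).
\end{equation}
Such an $M$ splits $A$. If $c = N_{M/F}(z)$, then $[A_F] \cdot c$ is the trace of
$[A_M] \cdot z = 0$. This proves (2).

The formation of $T$ commutes with field extensions. To prove (3), it is therefore enough
to consider a class $\alpha \in \Br(K)$. We let $E$ be the function field of the
subvariety $\prod_{i \in \Gamma} t_i = c$ of $\G_m^p$. It is purely transcendental over
$K$, and $\Gamma$ acts faithfully on it by permuting the $t_i$. We let $E_0 = E^\Gamma$
and let $\chi \in H^1(E_0, \Q/\Z)$ be a character of order $p$ with $E_0(\chi) = E$. We
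take an indeterminate $v$ and set
\[
\beta = [A] - (\chi, v) \in \Br(E_0(v)).
\]
We let $F$ be the function field of a Severi--Brauer variety of $\beta$ over $E_0(v)$.
Then $A_F$ is isomorphic to the cyclic algebra defined by $\chi$ and $v$, so it contains
$M = E \otimes_{E_0} F$. Moreover, $c$ is the norm of $t_0$. By \eqref{eqn:Points}, we
have $T(F) \neq \emptyset$.

By \eqref{eqn:SB}, $\ind(\alpha_F)$ is the greatest common divisor of the indices of the
classes $\alpha + j\beta$ over $E_0(v)$. If $p$ divides $j$, then $j\beta = 0$, and this
index is $\ind(\alpha)$ because $E(v)/K$ is purely transcendental. If $p$ does not divide
$j$, then \eqref{eqn:NW} shows that this index is
\[
p \cdot \ind((\alpha + j[A])_E) = p \cdot \ind(\alpha + j[A]).
\]
The latter is a multiple of $\ind(\alpha)$ because $\ind(j[A])$ divides $p$. We get
$\ind(\alpha_F) = \ind(\alpha)$. Finally, $T_F$ is smooth with a rational point. Hence
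$\ind(\alpha) = \ind(\alpha_F) = \ind(\alpha_{F(T)})$, and this divides
$\ind(\alpha_{K(T)})$. This proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main-3}}\label{sec:Pf-3}
Let $F$ be a field of $p$-rank $r$. For a finite set $I$ of pairs $(A,c)$ over $F$ as in
\S~\ref{sec:Split}, taken up to isomorphism, we let $T_I$ be the product of the schemes
$T(A,c)$. It is admissible and preserves indices by Lemma~\ref{lem:Split}. We let
$F^\sharp$ be the filtered union of the fields $F\rp{T_I}$. By Proposition~\ref{prop:RP},
the extension $F^\sharp/F$ is regular and relatively perfect, and every $T(A,c)$ has an
$F^\sharp$-point. The elements $[A] \cdot c$ generate $H^3_p(F)$, so the map
$H^3_p(F) \to H^3_p(F^\sharp)$ is zero.

We define a tower $K = K_0 \subset K_1 \subset \cdots$ as follows. We let
$K_{2n+1} = K_{2n}^\sharp$, and we let $K_{2n+2}$ be the fixed field of a pro-$p$ Sylow
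subgroup of $G_{K_{2n+1}}$. We set $K' = \bigcup_n K_n$. Every step is relatively perfect,
and hence so is $K'/K$. By construction, $H^3_p(K') = 0$. Every finite separable extension
of $K'$ is obtained by base change from some $K_{2n+2}$, so it has $p$-power degree. Part
(1) now follows from Lemma~\ref{lem:Dim}.

Let $L/K$ be as in (2) and write $L_n = L \otimes_K K_n$. Every step of the tower is either
regular or a union of finite extensions of degree prime to $p$. By induction, each $L_n$
is a field of degree $[L:K]$ over $K_n$. Indices are unchanged from $L_{2n}$ to $L_{2n+1}$
by Corollary~\ref{cor:Preserve}. The extension $L_{2n+2}/L_{2n+1}$ is a union of finite
extensions of degree prime to $p$, so it does not change the indices of $p$-primary
classes. This proves (2). \qed

\section{Period and index}\label{sec:PI}
In this last section, we construct classes with prescribed index sequences and complete
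the proofs of the results stated in \S~\ref{sec:Intro}. We fix an integer $r \ge 2$.

\subsection{The base field}\label{sec:Base}
We let $k$ be the perfect closure of $\F_p(t)$ and let $F = k(x_1, \ldots, x_r)$. The
field $F$ has $p$-rank $r$. For $\psi_1, \ldots, \psi_r \in H^1(k, \Q_p/\Z_p)$, repeated
use of \eqref{eqn:NW} gives
\begin{equation}\label{eqn:Base}
\ind\Bigl(\sum_{l=1}^r (\psi_l, x_l)\Bigr) = |\Z\psi_1 + \cdots + \Z\psi_r|.
\end{equation}
The same formula holds if $k$ is replaced by a finite extension.

The group $H^1(k, \Q_p/\Z_p)$ is divisible since $\cd_p(G_k) \le 1$. Its $p$-torsion is
infinite by Artin--Schreier theory. It is therefore a direct sum of infinitely many copies
of $\Q_p/\Z_p$.

\subsection{Proof of Theorem~\ref{thm:Main-2}}\label{sec:Pf-2}
We let $\sS$ be the countable set of all sequences $s = (n_0, \ldots, n_m)$ with $m \ge 1$
which satisfy \eqref{eqn:Albert}. For each such $s$, we choose characters
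$\chi_{s,1}, \ldots, \chi_{s,r}$ of $G_k$ of order $p^m$. We do this so that the sum of
all the subgroups $\Z\chi_{s,l}$ is direct. We set
$\alpha_s = \sum_l (\chi_{s,l}, x_l) \in \Br(F)$. This class has period $p^m$. By
\eqref{eqn:Base}, we have
\begin{equation}\label{eqn:Indep}
\ind(b\alpha_s) = p^{r \max(m - v_p(b), 0)}, \qquad
\ind\Bigl(\sum_{s'} b_{s'} \alpha_{s'}\Bigr) = \max_{s'} \ \ind(b_{s'}\alpha_{s'})
\end{equation}
for all integers $b$ and all finitely supported families of integers $(b_{s'})$.

For $0 \le i < m$, we choose a central simple $F$-algebra $A_{s,i}$ of class
$p^i\alpha_s$ whose degree is a proper multiple of $p^{n_i}$. We let
$T_s = \prod_{i < m} \SB(p^{n_i}, A_{s,i})$. For a finite subset $I \subset \sS$, we let
$T_I = \prod_{s \in I} T_s$. This is an admissible $F$-scheme. We fix $s \in I$, put
$n_a = 0$ for $a > m$, and claim that
\begin{equation}\label{eqn:Claim}
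\ind((p^a\alpha_s)_{F(T_I)}) = p^{n_a} \quad \text{for all } a \ge 0.
\end{equation}

We may assume that $a < m$. The left side divides $p^{n_a}$ because
$\SB(p^{n_a}, A_{s,a})$ has an $F(T_I)$-point. To prove the converse, we apply
\eqref{eqn:SB} to each factor of $T_I$. This expresses the left side as the greatest
common divisor of a family of powers of $p$. By the second formula of \eqref{eqn:Indep},
each of them is at least
\[
\ind(b\alpha_s) \cdot \prod_{i < m} \frac{p^{n_i}}{\gcd(j_i, p^{n_i})},
\qquad b = p^a + \sum_{i < m} j_i p^i,
\]
for suitable integers $j_i$. If $v_p(b) \le a$, then the first factor is at least
$p^{r(m-a)}$, and $r(m-a) \ge n_a$ by \eqref{eqn:Albert}. If $v_p(b) > a$, then
$v_p(j_i) + i \le a$ for some $i$. The corresponding factor of the product is at least
$p^{n_i - (a-i)}$, and $n_i - (a-i) \ge n_a$ by \eqref{eqn:Albert}. This proves
\eqref{eqn:Claim}.

We have $ri + n_{a+i} \ge n_a$ for all $i \ge 0$, again by \eqref{eqn:Albert}. Hence
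Proposition~\ref{prop:RP} yields
\[
\ind((p^a\alpha_s)_{F\rp{T_I}}) = \min_{i \ge 0} \ p^{ri + n_{a+i}} = p^{n_a}.
\]
We let $F_1$ be the filtered union of the fields $F\rp{T_I}$. It has $p$-rank $r$, and
$(\alpha_s)_{F_1}$ has index sequence $s$ for every $s \in \sS$. We let $K$ be the
extension of $F_1$ given by Theorem~\ref{thm:Main-3}. It does not change these index
sequences. Since $H^2_p(K) = \Br(K)[p] \neq 0$, the inequality $\sd(K) \le 2$ is an
equality. Thus $K$ has all the required properties. \qed

\subsection{Proofs of Theorem~\ref{thm:Main-1} and the corollaries}\label{sec:Pf-1}
Theorem~\ref{thm:Main-1} is the case $r = 2$ of Theorem~\ref{thm:Main-2}, applied to the
sequences $(2m, 2m-2, \ldots, 2, 0)$.

\begin{proof}[Proof of Corollary~\ref{cor:Indec}]
We take $r = 2$ in Theorem~\ref{thm:Main-2} and let $D$ be a division algebra with index
sequence $(3,2,0)$. We now apply a well-known criterion. If $D \cong D_1 \otimes D_2$ with
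both factors of degree greater than one, then $\ind(p[D])$ divides
$(\deg(D_1)/p)(\deg(D_2)/p) = p$. This contradicts the equality $\ind(p[D]) = p^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Mixed}]
We choose linearly independent characters $\chi_0, \ldots, \chi_r$ of $G_k$ of order $p$
and let $\alpha = \sum_{l=1}^r (\chi_l, x_l) \in \Br(F)$. By \eqref{eqn:Base} over
$k(\chi_0)$, the class $\alpha$ has index $p^r$ over $F(\chi_0)$. We let $F'$ be the
extension of $F$ given by Theorem~\ref{thm:Main-3}. By part (2) of that theorem, $\chi_0$
has order $p$ over $F'$, and $\alpha$ has index $p^r$ over $F'(\chi_0)$.

We let $\sK$ be the fraction field of a Cohen ring of $F'$, so that $p$ is a uniformizer.
By \eqref{eqn:NW}, the class $\alpha + (\chi_0, p) \in \Br(\sK)$ has index $p^{r+1}$. Its
period is $p$. By a theorem of Kato \cite{Kato-82}, the $p$-cohomological dimension of a
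complete discretely valued field of mixed characteristic exceeds that of its residue field
by one. Hence $\cd_p(\sK) = \cd_p(F') + 1 = r+1$.
\end{proof}

\end{document}
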